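\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\tr}{\triangleright}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title{Presentations of braid groups and reflection groups from triangulated orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a finitely presented group to every tagged triangulation of a marked surface whose interior marked points are cone points of arbitrary orders. If there are $n\geq 3$ triangles, this group is the kernel of the Abel--Jacobi map on the $n$-strand braid group of the orbifold, except that for a closed orbifold it is an infinite cyclic central extension of that kernel. Making the generators involutions gives a parallel result for a reflection subgroup of a wreath product. For a disk with one cone point these are the groups $B(d,d,n)$ and $G(d,d,n)$ treated by Fedele and Marsh.
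\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fedele and Marsh~\cite{FM24} showed that each tagged triangulation of a disk with $n$ boundary marked points and one cone point of order $d$ gives a presentation of the complex braid group $B(d,d,n)$. The generators are half twists, and they generate a subgroup of index $d$ in the braid group of the orbifold. The purpose of this paper is to prove the corresponding theorem for an oriented surface of any genus, with or without boundary, carrying any number of cone points of any orders. We place no condition on the triangulation. Among the marked surfaces of~\cite{FST08}, the only one for which the result fails is the once-punctured torus.

The rest of Section~1 reviews earlier work and states the results. Section~2 defines the groups. Sections~3 and~4 present the kernel of the Abel--Jacobi map for a surface without cone points, and Section~5 adds the cone points. Section~6 deals with reflection groups.

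\subsection{Braid groups from graphs and triangulations.}
Sergiescu~\cite{Ser93} presented the classical braid group by the half twists along the edges of a planar graph. Allcock~\cite{All02} realised the Artin groups of types $D_n$, $\widetilde B_n$ and $\widetilde D_n$ inside braid groups of planar orbifolds with cone points of order $2$. Grant and Marsh~\cite{GM17} obtained a presentation in type $D_n$ from every tagged triangulation of a once-punctured disk.

For arbitrary orders, the known results concern disks with at most two special points. Besides~\cite{FM24}, there is the sequel~\cite{FM26}, which treats $G(d,1,n)$ and one point of infinite order. Flechsig~\cite{Fle23} extended Allcock's subgroups, with one fixed generating set, to two cone points, and to a cone point and a puncture.

For arbitrary surfaces with boundary, Qiu and Zhou gave presentations from all triangulations in the unpunctured case~\cite{QZ20}. They later treated cone points of order $2$~\cite{QZ25}, identifying the group generated by half twists with the cluster braid group. Cluster braid groups of triangulations are presented by Berenstein, Huang and Retakh~\cite{BHR25}, whose orbifold points play a different role from ours. In the absence of cone points, it is known that the half twists generate the kernel of the Abel--Jacobi map~\cite{Yeg17,BMQS22}. For related quotients of Coxeter groups, see Rowen, Teicher and Vishne~\cite{RTV05} and Felikson, Shapiro and Tumarkin~\cite{FeST24}.

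\subsection{Braid and reflection groups of orbifolds.}
Let $S$ be a compact connected oriented surface of genus $g$ with $b\geq0$ boundary components. Let $P$ be a finite set of interior points, each with an order $d_p\in\{1,2,\dots,\infty\}$. Let $\MO$ be the interior of $S$ with a cone point of order $d_p$ at each $p$, the points of infinite order being removed. Write $\pi$ for the orbifold fundamental group of $\MO$. If $S$ is closed, we assume that $P$ is non-empty and that $\pi$ is infinite. We call $\MO$ \emph{closed} if $S$ is closed and all the orders are finite.

The braid group $Z_n(\MO)$ is the orbifold fundamental group of $(\MO^n-\Delta)/S_n$, where $\Delta$ is the set of tuples with a repeated entry. Adding the homology classes of the strands defines the \emph{Abel--Jacobi map} $\AJ:Z_n(\MO)\to H_1(\pi)$. Homology has integer coefficients unless stated otherwise.

Let $M\subset\partial S$ be a finite set meeting every boundary component. An ideal triangulation of $(S,M\cup P)$ has
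\[
n=4g+2b+2|P|+|M|-4
\]
triangles. (If $n\geq3$ and all $d_p\geq2$, the assumption on $\pi$ is automatic.) A tagged triangulation $T$, in the sense of~\cite[\S7]{FST08}, has a dual graph $D_T$ with $n$ vertices, and each edge $e$ of $D_T$ gives a half twist $\sigma_e\in Z_n(\MO)$. In Section~2 we define a group $G_T$ with one generator $s_e$ for each edge. Its relations are commutation and braid relations, each involving at most six edges, together with one relation for each point of finite order.

\begin{mainthm}\label{thmA}
Let $n\geq3$ and let $T$ be any tagged triangulation of $(S,M\cup P)$. Then there is an exact sequence
\[
1\longrightarrow H_2(\pi)\longrightarrow G_T\xrightarrow{\ s_e\mapsto\sigma_e\ } Z_n(\MO)\xrightarrow{\ \AJ\ }H_1(\pi)\longrightarrow1 .
\]
The subgroup $H_2(\pi)$ is central. It is infinite cyclic if $\MO$ is closed, and trivial otherwise. Up to isomorphism, $G_T$ does not depend on $T$.
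\end{mainthm}

For example, a disk with cone points of finite orders $d_1,\dots,d_r$ gives presentations of a normal subgroup of $Z_n(\MO)$ of index $d_1\cdots d_r$. For closed $\MO$, the literal analogue of the theorem of~\cite{FM24} is false: one further central relator is needed to present $\ker\AJ$. We give this relator as a braid in~\eqref{eq:z}, but not as a closed formula in the generators.

The role of $G(d,d,n)$ is played by
\[
W(\pi,n)=\{(g_1,\dots,g_n;w)\in\pi\wr S_n\;:\;g_1\cdots g_n\in[\pi,\pi]\}.
\]
This group acts on the $n$th power of the universal cover of $\MO$, and $\sigma_e$ maps to a reflection of the form $(z_i,z_j)\mapsto(hz_j,h^{-1}z_i)$ with $h\in\pi$. By covering theory, $\ker\AJ$ is the orbifold fundamental group of the quotient by $W(\pi,n)$ of the complement of the mirrors of all such reflections. For the disk with one cone point of order $d$, we therefore have $W(\pi,n)=G(d,d,n)$ and $\ker\AJ=B(d,d,n)$.

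Let $G'_T$ be the quotient of $G_T$ by the relations $s_e^2=1$.

\begin{mainthm}\label{thmB}
Under the hypotheses of Theorem~\ref{thmA}, there is a central extension
\[
1\longrightarrow H_2(\pi)\longrightarrow G'_T\longrightarrow W(\pi,n)\longrightarrow1 .
\]
In particular, $G'_T\cong W(\pi,n)$ unless $\MO$ is closed.
\end{mainthm}

The proofs use only the dual graph, and they apply to graphs of any valency.

\begin{mainthm}\label{thmC}
Let $\Gamma\subset S\setminus P$ be a graph with $n\geq5$ vertices, no loops and no triple edges. Suppose that each component of $S\setminus\Gamma$ is an open disk containing exactly one point of $P$, or a collar of a boundary component. Then Theorems~\ref{thmA} and~\ref{thmB} hold for the group $G_\Gamma$ of Definition~\ref{def:cone} in place of $G_T$.
\end{mainthm}

With all $d_p=1$, this extends Sergiescu's theorem to surfaces. Up to the central relator, it supplies the relations between edge braids on a closed surface asked for in~\cite[\S5]{Yeg17}. Finally, we reach the remaining groups in the infinite family of Shephard and Todd.

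\begin{mainthm}\textbf{(=Theorem~\ref{thm:ST}.)}
Let $m\geq2$, $q\geq1$ and $n\geq3$. Each tagged triangulation of a once-punctured $n$-gon gives presentations of $B(mq,q,n)$ and $G(mq,q,n)$, with one generator for each arc and one further generator.
\end{mainthm}

We do not use mutation. Instead we apply the Morse theory of Bestvina and Brady~\cite{BB97} to a cube complex whose descending links are arc complexes, in the spirit of~\cite{BFMWZ}. The cases $n\leq2$ are settled in Remark~\ref{rem:small}. Elsewhere we assume that $n\geq3$.

\section{Groups from triangulations}

\subsection{Braid graphs.}
Let $\Sigma$ be obtained from $S$ by removing a small open disk around each point of $P$. A \emph{spine} is a graph in the interior of $\Sigma$ having $\Sigma$ as a regular neighbourhood. We write $n$ for its number of vertices and $k$ for its first Betti number. Two edges are \emph{parallel} if they have the same endpoints.

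Draw the arcs of a tagged triangulation $T$ with disjoint interiors. Two arcs that differ only in their tags are drawn as the sides of a bigon. As in~\cite{FM24}, the \emph{braid graph} $D_T$ has a vertex in each complementary region and an edge crossing each arc.

\begin{lemma}\label{lem:graph}
The graph $D_T$ is a spine with $n$ vertices and at most $3n/2$ edges. It has no loops and no three mutually parallel edges. If $T$ has no bigon, every vertex has valency at most $3$. A bigon gives a vertex of valency $2$ whose edges are parallel and are consecutive at their other endpoint.
\end{lemma}
\begin{proof}
The drawing of $T$ arises from an ideal triangulation by replacing the loop of each self-folded triangle by a second copy of its inner arc~\cite[\S7]{FST08}. This creates a bigon and merges the rest of the self-folded triangle with the triangle outside the loop. Since $n\geq3$, that outer triangle exists and is not self-folded. So the numbers of regions and arcs are unchanged, all regions are disks, and every arc has different regions on its two sides. Two regions sharing three arcs would come from two triangles glued along all their sides, forcing $n=2$. The other statements follow from this description.
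\end{proof}

We call a spine \emph{admissible} if it has no loops and no three mutually parallel edges, and one of the following holds:
\begin{itemize}
\item $n\geq5$; or $n=4$ and $k\leq2$; or $n=3$ and $k\leq1$;
\item it is a braid graph.
\end{itemize}
By Lemma~\ref{lem:graph}, the second alternative adds only graphs with $(n,k)=(3,2)$ or $(4,3)$. Hence a connected spanning subgraph of an admissible graph is admissible, as a spine of its own regular neighbourhood. From now on $\Gamma$ is admissible, with vertex set $V$.

\subsection{Half twists.}
Let $B=B_n(\Sigma)$ be the braid group based at $V$, regarded as a group of mapping classes acting on the left. Put
\[
K=K(\Gamma)=\ker(\AJ:B\to H_1(\Sigma)).
\]
From now on, an \emph{arc} is a simple path joining two distinct points of $V$ and otherwise avoiding $V$. The anticlockwise half twist $\sigma_\alpha$ along an arc $\alpha$ lies in $K$.

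Write $x\tr y=xyx^{-1}$, so that $x\tr\sigma_\alpha=\sigma_{x(\alpha)}$. Write $\Co(x,y)$ for the relation $xy=yx$ and $\Br(x,y)$ for $xyx=yxy$. Half twists along disjoint arcs commute. If two arcs meet only in one common endpoint, their half twists satisfy the braid relation.

Let $e,f,h$ be arcs with disjoint interiors and a common endpoint $v$. Put $\epsilon(e,f,h)=1$ if they are in anticlockwise order at $v$, and $\epsilon(e,f,h)=-1$ otherwise. The twist $\sigma_h$ prolongs $f$ along $h$, passing $v$ through the angle swept anticlockwise from $f$ to $h$. Its inverse does the same through the complementary angle. So $\sigma_h^{\epsilon(e,f,h)}$ prolongs $f$ along $h$ without crossing $e$. We say that it \emph{pulls $f$ along $h$, away from $e$}.

A \emph{tripod} consists of three arcs $\alpha,\beta,\gamma$ which have a common endpoint and are otherwise disjoint. Pulling $\beta$ along $\gamma$ gives the \emph{tripod relation}
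\[
\Co\big(\sigma_\alpha,\ \sigma_\gamma^{\epsilon(\alpha,\beta,\gamma)}\tr\sigma_\beta\big).
\]
Given the braid relations, its six versions are equivalent to one another.

\subsection{Groups from graphs.}
Three distinct edges $e,f,h$ of $\Gamma$ have at most one common vertex. When they have one, we put
\[
h_{ef}=s_h^{\epsilon(e,f,h)}.
\]

\begin{defn}\label{def:A}
The group $A(\Gamma)$ has a generator $s_e$ for each edge $e$ and the following relations. Different letters denote different edges.
\begin{enumerate}[label=(R\arabic*)]
\item $\Co(s_e,s_f)$ if $e$ and $f$ have no common vertex.
\item $\Br(s_e,s_f)$ if they have exactly one common vertex.
\item $\Co(s_e,h_{ef}\tr s_f)$ if $e,f,h$ form a tripod.
\end{enumerate}
The next three are imposed for all parallel edges $e,f$ and both ways of naming their endpoints $u,v$.
\begin{enumerate}[label=(R\arabic*),start=4]
\item $\Br(s_e,h_{ef}\tr s_f)$ if $h$ is an edge at $v$.
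\item If $g$ is an edge at $u$ and $h$ is an edge at $v$, then $\Co(s_e,g_{ef}h_{ef}\tr s_f)$ when $g$ and $h$ are disjoint, and $\Br(s_e,g_{ef}h_{ef}\tr s_f)$ when they meet.
\item $\Co(s_e,g_{ef}j_{gh}h_{ef}\tr s_f)$ if $g$ joins $u$ to $w$, $h$ joins $v$ to $w$, and $j$ joins $w$ to a fourth vertex.
\end{enumerate}
Three small graphs carry one more relation each, for any one choice of labelling.
\begin{enumerate}[label=(R\arabic*),start=7]
\item If $n=3$ and $\Gamma$ consists of two parallel pairs $e,f$ and $g,h$, we impose $\Br(f_{ge}\tr s_e,\,h_{eg}\tr s_g)$.
\item If $\Gamma$ is the complete graph with edges $e=wx$, $f=wy$, $g=wz$, $a=xy$, $b=yz$, $c=zx$, we impose $\Co(t_1,t_3^{\epsilon(e,f,g)}\tr t_2)$, where
\[(t_1,t_2,t_3)=(e_{ca}\tr s_a,\ f_{ab}\tr s_b,\ g_{bc}\tr s_c).\]
\item If $\Gamma$ consists of edges $e=wv$ and $a=xu$, a parallel pair $f,g$ joining $w$ to $x$, and a parallel pair $b,c$ joining $u$ to $v$, we impose the same relation with
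\[(t_1,t_2,t_3)=(e_{cb}\tr s_b,\ s_f,\ g_{fa}a_{bc}\tr s_c).\]
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:theta}
There is a homomorphism $\theta:A(\Gamma)\to K$ with $\theta(s_e)=\sigma_e$.
\end{lemma}
\begin{proof}
Relations (R1)--(R3) were noted above. In (R4), the pulled arc meets $e$ only at $u$. In (R5) with $g,h$ disjoint, both ends of $f$ are pulled away from $e$. If $g,h$ meet at $w$, the first pull gives an arc from $u$ to $w$. The second exchanges its ends, bringing the end at $w$ back to $u$ along $g$, and the result meets $e$ only at $u$. In (R6), the end at $w$ is first pulled away from $g$, so the last pull leaves it alone and the result is disjoint from $e$.

In (R7), Lemma~\ref{lem:graph} shows that the edges of each pair are consecutive at the common vertex. The two arcs lie near $e\cup f$ and $g\cup h$ respectively, and near that vertex they lie in disjoint angles. So they meet only in that endpoint. In (R8) and (R9), the $t_i$ map to the half twists along a tripod centred at $w$, whose legs arrive there alongside $e,f,g$.
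\end{proof}

Now let $p\in P$. The component of $S\setminus\Gamma$ containing $p$ is the interior of a polygon. Starting at any corner, walk round its boundary with the polygon on the left. Let $v_0,v_1,\dots,v_r=v_0$ be the vertices visited, and let $a_i$ be the edge from $v_{i-1}$ to $v_i$. Vertices and edges may repeat. For $1\leq i<j\leq r$ with $v_i\neq v_j$, define words $w_{ij}$ by
\[
w_{i,i+1}=s_{a_{i+1}},\qquad w_{ij}=w_{it}\tr w_{tj}\quad(j>i+1),
\]
where $t$ is the least index with $i<t<j$ and $v_t\notin\{v_i,v_j\}$.

Such an index exists. Otherwise the walk alternates between $v_i$ and $v_j$ for at least three steps. The first and third of these run in the same direction, so they use different edges. As there are no triple edges, the second uses one of these two. The walk then turns straight back at a vertex of valency at least $2$, which is impossible.

By induction, $\theta(w_{ij})$ is the half twist along the diagonal of the polygon from corner $i$ to corner $j$ that separates the sides $a_{i+1},\dots,a_j$ from $p$. Put $w_p=w_{1r}$. Its arc and $a_1$ bound a digon containing $p$.

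\begin{defn}\label{def:cone}
The group $G_\Gamma$ is the quotient of $A(\Gamma)$ by the relations
\begin{equation}\label{eq:cone}
\underbrace{s_{a_1}w_p\,s_{a_1}\cdots}_{d_p\text{ factors}}=\underbrace{w_p\,s_{a_1}w_p\cdots}_{d_p\text{ factors}},
\end{equation}
one for each $p\in P$ of finite order. We put $G_T=G_{D_T}$.
\end{defn}

If the vertices $v_1,\dots,v_r$ are distinct, then $w_p=(s_{a_2}\cdots s_{a_{r-1}})\tr s_{a_r}$. For a disk with one cone point, the generators are those of~\cite{FM24}, up to orientation conventions, although the relations are written differently.

\section{The kernel of the Abel--Jacobi map}

\subsection{Tether complexes.}
Take a disk with $n$ interior marked points and $k$ disjoint boundary intervals, called \emph{gates}. A \emph{tether} is an isotopy class of simple paths from a gate to a marked point. For $m=(m_1,\dots,m_k)\in\Z_{\geq0}^k$, let $L_n(m)$ be the simplicial complex whose simplices are the systems of disjoint tethers with at most $m_i$ members at the $i$th gate. We put $|m|=\sum m_i$, and we omit zero entries of $m$ from the notation.

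Hatcher and Wahl~\cite[Prop.~7.2]{HW10} proved that, for a single gate and no bound on the number of tethers, this complex is $(n-2)$-connected. Passing to skeleta, $L_n(2)$ is connected for $n\geq2$, and $L_n(3)$ is simply connected for $n\geq3$.

\begin{lemma}\label{lem:tether}
Let $n\geq3$ and $|m|\geq2$. Then $L_n(m)$ is connected. It is simply connected in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $n\geq5$ and $|m|\geq3$;
\item $n=4$, $|m|\geq3$ and some $m_i\geq2$;
\item $n=3$ and some $m_i\geq3$.
\end{enumerate}
For $m\in\{1,2\}^2$, the map $\pi_1L_3(1,1)\to\pi_1L_3(m)$ is onto.
\end{lemma}
\begin{proof}
Raising $m_i$ by one adds the star of each system of $m_i+1$ tethers at the $i$th gate. Cutting along such a system leaves a disk. So the effect is to cone off subcomplexes isomorphic to
\begin{equation}\label{eq:raise}
S^{m_i-1}*L_{n-m_i-1}(m'),
\end{equation}
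where $m'$ is $m$ with its $i$th entry replaced by $0$, and $S^{-1}=\emptyset$.

For $n\geq2$ and $m\neq0$ these subcomplexes are non-empty, so raising preserves connectedness. Thus $L_n(m)$ is connected whenever $n\geq2$ and some entry is at least $2$. For $n\geq3$, we obtain $L_n(2,1)$ from $L_n(1,1)$ by coning off connected complexes $S^0*L_{n-2}(1)$. So $L_n(1,1)$ is connected too, and the first claim follows.

Consequently, for $n\geq3$ and $|m|\geq2$, the complexes~\eqref{eq:raise} are connected, except possibly when $n=3$, $m_i=0$ and all entries of $m$ are at most $1$. Outside this exception, raising is surjective on $\pi_1$. This proves (c) and the last claim, and it reduces (a) and (b) to $m=(2,1)$ and $m=(1,1,1)$.

Let $n\geq4$. The map $\pi_1L_n(2)\to\pi_1L_n(2,1)$ is onto, and its source is normally generated by the boundaries of the triangles of $L_n(3)$. The three tethers of a triangle are disjoint from some tether at the second gate. So its boundary is null-homotopic in $L_n(2,1)$, which is therefore simply connected.

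Let $n\geq5$. We obtain $L_n(2,1,1)$ from $L_n(1,1,1)$ by coning off suspensions of the connected complex $L_{n-2}(1,1)$. These are simply connected, so $\pi_1L_n(1,1,1)\cong\pi_1L_n(2,1,1)=1$.
\end{proof}

\subsection{An amalgam.}
Fix a spanning tree $U$ of $\Gamma$, and let $e_1,\dots,e_k$ be the other edges. Then $\Sigma$ consists of a disk $D$ around $U$ and a band around each $e_i$. Choose a co-oriented \emph{cut} $\gamma_i$ across each band. Put $B_D=B_n(D)$ and $K_i=K(U\cup e_i)$. The braid groups of $D$ and of the annuli around the graphs $U\cup e_i$ embed in $B$~\cite{PR99}. Let $\widehat K$ be the free product of the $K_i$ amalgamated along $B_D$.

An arc has \emph{type $i$} if it crosses $\gamma_i$ once and misses the other cuts. Equivalently, it lies in the $B_D$-orbit of $e_i$. Its half twist lies in $K_i$, and so defines an element of $\widehat K$. If two arcs of types $1$ and $2$ meet only in a common endpoint, we orient them towards that endpoint. Their \emph{signs} are the directions in which they then cross their cuts.

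For $n\geq5$, the next result is an invariant form of~\cite[Thm.~4.1]{QZ20}. We give a different proof, which also covers the small cases that we need.

\begin{proposition}\label{prop:amalgam}
Let $k\geq2$. The natural map $\widehat K\to K$ is onto, and $K$ is obtained from $\widehat K$ by imposing the following relations, for any choice of the arcs involved.
\begin{enumerate}[label=(\alph*)]
\item If $n\geq4$: for each $i<j$, the commutation relation for one pair of disjoint arcs of types $i$ and $j$.
\item If $(n,k)=(4,3)$: in addition, the tripod relation for one tripod with legs of types $1,2,3$.
\item If $(n,k)=(3,2)$: for each of the four pairs of signs, the braid relation for one pair of arcs of types $1$ and $2$ meeting only in a common endpoint and having those signs.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (b), we co-orient the cuts so that the legs cross them positively on the way to the centre.

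\emph{Step 1: a cube complex.}
Let $Y$ be the universal cover of the space of configurations of $n$ unlabelled particles in the interior of $\Sigma$. A \emph{stratum} of codimension $q$ is a component of the set where exactly $q$ particles lie on the cuts. Near a stratum, the conditions that these particles lie on the cuts define $q$ coordinate hyperplanes. They are co-oriented, and they are labelled by the order of the particles along the cuts. Hence there is a dual cube complex $X$, with a $q$-cube for each stratum of codimension $q$. The group $B$ acts on $X$, and the stabiliser of a cube fixes it pointwise.

The complex $X$ is simply connected. Indeed, edge paths in $X$ are traced by generic paths in $Y$, and conversely. A generic null-homotopy in $Y$ meets only strata of codimension at most $2$, so it fills the corresponding edge loop with squares.

The vertices of $X$ form one $B$-orbit. Each is a copy of the universal cover of the configuration space of a disk, and its stabiliser $B_x$ is conjugate to $B_D$. Let $c(x)\in\Z^k$ be the signed number of crossings of each cut along a path from the base vertex to $x$. Identifying $H_1(\Sigma)$ with $\Z^k$, we have $c(gx)=c(x)+\AJ(g)$. So the fibres of $c$ are the $K$-orbits of vertices.

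\emph{Step 2: descending links.}
Put $\mu(t)=2t-1$ for $t>0$ and $\mu(t)=-2t$ for $t\leq0$. Let $m(x)=(\mu(c_1(x)),\dots,\mu(c_k(x)))$.

Consider a cube with $q_i$ particles on $\gamma_i$. On its vertices, $c_i$ takes $q_i+1$ consecutive values. The maximum of $\mu$ on these values is attained only at one end of the interval, where all $q_i$ particles lie on the same side of $\gamma_i$. So the cube has a unique \emph{top} vertex, at which all coordinates of $m$ are maximal.

An interval of integers with endpoint $t$ has its $\mu$-maximum at $t$ exactly when it has length at most $\mu(t)$ and extends from $t$ in the direction of $0$. Hence the cubes with top $x$ correspond to the ways of bringing at most $m_i(x)$ particles to one prescribed side of $\gamma_i$, for each $i$. These are the simplices of $L_n(m(x))$, whose gates are the prescribed sides.

Let $X_0$ be the set of vertices with $c=0$. Let $X_i$ be the subcomplex spanned by the vertices with $c_j=0$ for all $j\neq i$. We build $X$ from $X_1\cup\dots\cup X_k$ by adding the remaining vertices in order of increasing $|m(x)|$, each with the cubes of which it is the top. The faces of these cubes that do not contain $x$ are already present. So adding $x$ attaches a cone on $L_n(m(x))$.

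\emph{Step 3: fundamental groups.}
For a $K$-complex $Z$, write $\Pi(Z)=\pi_1(EK\times_KZ)$. Then $\Pi(X)=K$ and $\Pi(X_0)=B_D$. The components of $X_i$ are copies of the complex of Step~1 for the annulus around $U\cup e_i$. They are permuted transitively by $K$, with stabiliser $K_i$. So $\Pi(X_i)=K_i$, and $\Pi(X_1\cup\dots\cup X_k)=\widehat K$ by van Kampen's theorem.

Each remaining vertex $x$ has $|m(x)|\geq2$, so $L=L_n(m(x))$ is connected. We therefore have an exact sequence
\[
1\to\pi_1L\to\pi_1(EB_x\times_{B_x}L)\to B_x\to1 .
\]
By van Kampen's theorem, adding the orbit of $x$ passes to the quotient by the normal closure of the image of $\pi_1L$. In particular $\widehat K\to K$ is onto.

By Lemma~\ref{lem:tether}, only the following values of $c(x)$ can contribute relations:
\begin{itemize}
\item for $n\geq4$, two entries equal to $1$ and the others $0$;
\item for $(n,k)=(4,3)$, also $(1,1,1)$;
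\item for $(n,k)=(3,2)$, the four values $(\pm1,\pm1)$.
\end{itemize}
Let $J$ be the support of $c(x)$, and let $L'\subseteq L$ be the subcomplex with at most one tether at each gate. In each case $\pi_1L'\to\pi_1L$ is onto.

\emph{Step 4: the relations.}
Let $\alpha_i$, for $i\in J$, be the arcs chosen in the statement. In case (a), orient them to cross their cuts positively. In cases (b) and (c), orient them towards the common endpoint. Let $u_i$ be the initial point of $\alpha_i$. In case (a), join the terminal points of the two arcs by a chain of arcs in $D$ through the remaining points of $V$, meeting the $\alpha_i$ only at its ends. In every case we obtain a tree $\Theta$ with vertex set $V$ and leaves $u_i$.

Sliding some of the $u_i$ along the $\alpha_i$ to just beyond the cuts gives the vertices of a cube $Q$ at the base vertex. We may take $x$ to be the vertex at which all of them have crossed. In that configuration $\Theta$ misses the cuts, so $B_x$ is the braid group of $\Theta$. The segments from the $u_i$ back to the cuts form a simplex of $L'$, which is a strict fundamental domain for $B_x$. The stabiliser of a face is the braid group of the tree obtained from $\Theta$ by deleting the corresponding leaves.

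The group $\pi_1(EB_x\times_{B_x}L')$ is the direct limit of these stabilisers~\cite[II.12]{BH99}. So it is generated by the edges of $\Theta$, subject to those relations in the standard presentation of $B_x$ which do not involve every $\alpha_i$. Exactly one relation is missing. It is the commutation relation in case (a), the tripod relation in case (b), and the braid relation in case (c). The corresponding relator normally generates $\pi_1L'$.

It remains to find the images of these generators. The attaching map sends the fundamental simplex onto the union $Q'$ of the faces of $Q$ not containing $x$. As $Q'$ is contractible and contains the base vertex, we may use it as a base point. An element of $K$ together with a vertex of $Q'$ that it fixes then determines an element of $\Pi$. This element is unchanged when the vertex is moved along a fixed edge of $Q'$.

The twists along edges of $\Theta$ lying in $D$ fix $Q$, and so give the same elements of $B_D$. The twist $\sigma_{\alpha_i}$ fixes the face of $Q$ on which $u_i$ has crossed. This face meets $Q'$ in a connected set containing the vertex at which only $u_i$ has crossed. That vertex is joined to the base vertex by an edge of $X_i$. So $\sigma_{\alpha_i}$ is sent to the same element of $K_i$, and the relation imposed is the one stated.
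\end{proof}

\section{Presentations of \texorpdfstring{$K$}{K}}

We use two known presentations. For a tree, the half twists along the edges generate the braid group of a disk around it, with defining relations (R1)--(R3)~\cite{Ser93}. For an annulus with $n\geq3$ points, $K$ is the Artin group of type $\widetilde A_{n-1}$, with standard generators the half twists along the edges of any embedded $n$-cycle going round the annulus~\cite{KP02}.

\begin{theorem}\label{thm:K}
For every admissible graph $\Gamma$, the map $\theta:A(\Gamma)\to K$ is an isomorphism.
\end{theorem}
\begin{proof}
We use induction on $k$. The case $k=0$ is Sergiescu's theorem.

\emph{The case $k=1$.}
Write $\Gamma=U\cup e$, where $e$ has endpoints $u,v$. The case $k=0$ gives a homomorphism $\phi:B_D\to A(\Gamma)$. Cutting $D$ along the two end segments of $e$ leaves a disk $D'$, with $u,v$ on its boundary and the other $n-2$ vertices inside. We claim that:
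\begin{enumerate}[label=(\roman*)]
\item $s_e$ commutes with $\phi(B_{n-2}(D'))$;
\item $\Br(s_e,\phi(\sigma_\beta))$ holds for each arc $\beta$ in $D'$ from $u$ or $v$ to one of the other vertices.
\end{enumerate}
Given this, complete $e$ to an $n$-cycle by a chain of arcs in $D'$. The $\widetilde A_{n-1}$ presentation then extends $\phi$ to $K$, with $\phi(\sigma_e)=s_e$. Since $K$ is generated by $B_D$ and $\sigma_e$, this extension is inverse to $\theta$.

For (i), we find a spanning tree in $D'$ whose half twists commute with $s_e$. Take the edges of $U$ that miss $u$ and $v$, which commute with $s_e$ by (R1). List the edges of $U$ at $u$ that are not parallel to $e$, in cyclic order starting after $e$. Pull each along the next, away from $e$. The resulting arcs join their far endpoints in a chain, and they commute with $s_e$ by (R3). Do the same at $v$.

If no edge of $U$ is parallel to $e$, we now have a spanning tree. If $f\in U$ is parallel to $e$, we have a tree on each side of $f$, and one of the two may be empty. If neither is empty, choose edges $g$ at $u$ and $h$ at $v$ that are next to $f$ when it is inserted in the lists. The arc of $g_{ef}h_{ef}\tr s_f$ joins the two trees, and it commutes with $s_e$ by (R5).

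For (ii), the group $B_{n-2}(D')$ is transitive on the arcs $\beta$ starting at $u$. By (i), it is enough to treat one of them. If $U$ has an edge at $u$ not parallel to $e$, use (R2). Otherwise $u$ is a leaf of $U$, attached by an edge $f$ parallel to $e$. Then $U$ has another edge $h$ at $v$, and we use (R4). The same applies at $v$.

\emph{The inductive step.}
Let $k\geq2$. For any spanning tree $U$, the cases already proved give a homomorphism $\phi:\widehat K\to A(\Gamma)$ with $\phi(\sigma_e)=s_e$ for every edge $e$. The $\sigma_e$ generate $\widehat K$, and hence $K$. So it is enough to check, for one convenient $U$, that $\phi$ respects the relations of Proposition~\ref{prop:amalgam}.

If $\Gamma'$ is a proper connected spanning subgraph, its defining relations are among those of $\Gamma$. By induction:
\begin{itemize}
\item[$(*)$] a word in the edges of $\Gamma'$ that is trivial in $K(\Gamma')$ is trivial in $A(\Gamma)$.
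\end{itemize}

\emph{The case $k=2$, $n\geq4$.}
Suppose that $\Gamma$ has two disjoint edges whose removal leaves a tree. Take this tree as $U$. The required relation is then (R1).

Otherwise, delete leaves repeatedly. What remains is a pair of disjoint cycles joined by a path, a pair of cycles sharing one vertex, or three paths with the same two ends. Two disjoint edges as above always exist in the first case. They exist in the second if one cycle has length at least $3$. They exist in the third if two paths have length at least $2$, or one has length at least $3$. Since there are no triple edges, we are left with two graphs on vertices $u,v,w$:
\begin{enumerate}[label=(\Roman*)]
\item a parallel pair $e,f$ joining $u$ to $v$, and a parallel pair $g,h$ joining $v$ to $w$;
\item a parallel pair $e,f$ joining $u$ to $v$, with edges $g=uw$ and $h=vw$.
\end{enumerate}
Some edge $j$ joins one of $u,v,w$ to a fourth vertex, and $j$ lies in every spanning tree.

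In (I), take $U=\Gamma-\{e,g\}$. If $j$ is at $v$, the relation $\Co(s_e,j_{eg}\tr s_g)$ from (R3) has the required form. Otherwise we may assume that $j$ is at $w$. The arc of $h_{eg}j_{hg}\tr s_g$ lies in the $B_D$-orbit of $g$ and is disjoint from $e$. The commutation relation does not involve $f$, so it holds by $(*)$.

In (II), if $j$ is at $u$, take $U=\Gamma-\{e,g\}$ and use $\Co(s_e,j_{eg}\tr s_g)$ from (R3). The case of $v$ is symmetric. If $j$ is at $w$, take $U=\Gamma-\{e,f\}$ and use (R6).

\emph{The case $k=2$, $n=3$.}
Now $\Gamma$ itself is (I) or (II). In (I), take $U=\{f,h\}$. Pair $s_e$ or $f_{ge}\tr s_e$ with $s_g$ or $h_{eg}\tr s_g$. A twist along a parallel edge exchanges the ends of an arc, so these four pairs realise all four pairs of signs. Three of the braid relations omit an edge and hold by $(*)$. The fourth is (R7).

In (II), take $U=\{g,h\}$, and pair $s_e$ with each of
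\[
h_{ef}\tr s_f,\qquad g_{ef}\tr s_f,\qquad g_{ef}h_{ef}\tr s_f,\qquad h_{ef}g_{ef}\tr s_f .
\]
Count the direction from $v$ to $u$ as positive along both $e$ and $f$. The signs are then $(+,+)$, $(-,-)$, $(+,-)$ and $(-,+)$. The four braid relations are (R4) and (R5).

\emph{The case $k\geq3$.}
For any $U$, the relations of Proposition~\ref{prop:amalgam}(a) hold by $(*)$, applied to $U\cup e_i\cup e_j$. This finishes the proof if $n\geq5$. If $n=4$, then $\Gamma=D_T$ has six edges, and we also need one tripod relation.

Suppose that $T$ has no bigon. Then $\Gamma$ is trivalent, so it is one of the graphs in (R8) and (R9). These relations have the required form, with $U=\{e,f,g\}$ and $U=\{e,g,a\}$ respectively.

Suppose that $T$ has a bigon, giving a vertex $x$ joined to $w$ by parallel edges $j,j'$. Let $U'$ be a spanning tree of $\Gamma-x$, and put $U=U'\cup j'$. In the surface around $\Gamma-x$ there are arcs of the two types other than that of $j$ which form a tripod with $j$, centred at $w$. To see this, work in the disk around $U'$. Join an arbitrary point to the place where $j$ leaves the disk and to one end of each of the two bands. Put a further point close to the other end of each band. A homeomorphism of the disk, fixed on its boundary, moves the three points into position and the first path onto $j$. The resulting tripod relation does not involve $j'$, so it holds by $(*)$.
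\end{proof}

\section{Cone points: proof of Theorem~\ref{thmA}}

We work with any admissible spine $\Gamma$. This covers Theorem~\ref{thmA} and the corresponding part of Theorem~\ref{thmC}. We identify $A(\Gamma)$ with $K$ by Theorem~\ref{thm:K}.

For $p\in P$, use the notation preceding Definition~\ref{def:cone}. Choose a path $\tau_p$ from $v_0$ to the boundary circle around $p$, inside the digon bounded by $a_1$ and the arc of $w_p$. Let $l_p\in B$ move the point at $v_0$ along $\tau_p$, once anticlockwise round $p$, and back. Let $N$ be the normal closure in $B$ of the elements $l_p^{d_p}$ with $d_p$ finite.

In the orbifold $(\MO^n-\Delta)/S_n$, the configurations with a particle at $p$ form a connected locus of codimension $2$, with meridian $l_p$ and generic local group of order $d_p$. Hence $Z_n(\MO)=B/N$; see~\cite[\S2]{All02}.

Put $x_i=l_p^i\tr\sigma_{a_1}$, so that $x_0=\sigma_{a_1}$ and $x_1=w_p$. The type $B$ relation $l_px_0l_px_0=x_0l_px_0l_p$ says that $x_{-1}x_0=x_0x_1$. Conjugating by powers of $l_p$ gives
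\begin{equation}\label{eq:x}
x_ix_{i+1}=x_0x_1\qquad(i\in\Z).
\end{equation}

\begin{lemma}\label{lem:cone}
We have $G_\Gamma=K/[B,N]$.
\end{lemma}
\begin{proof}
With $y=x_0x_1$, equation~\eqref{eq:x} gives $x_{2t}=y^{-t}x_0y^t$ and $x_{2t+1}=y^{-t}x_1y^t$. So~\eqref{eq:cone} is equivalent to $x_{d_p}=x_0$. Thus $G_\Gamma=K/E$, where $E$ is the normal closure in $K$ of the commutators $\rho_p=[l_p^{d_p},\sigma_{a_1}]$. Clearly $E\subseteq[B,N]$.

As $n\geq3$, there is a particle not lying on $\tau_p\cup a_1$. Moving it round loops that avoid $\tau_p\cup a_1$ gives braids commuting with $l_p$ and $\sigma_{a_1}$. These loops generate $H_1(\Sigma)$, because $\tau_p\cup a_1$ is a slit running in from the boundary. So $B$ is the product of $K$ and the centraliser of $\rho_p$. Hence $E$ is normal in $B$.

The element $l_p$ commutes with the braid group $B'$ of the $n-1$ points in the complement of $\tau_p$. Moreover $B'$ and $\sigma_{a_1}$ generate $B$. Indeed, they generate the braid group of a disk containing $V$, and $B'$ contains the motions of one particle round a generating set of $\pi_1(\Sigma)$. So $l_p^{d_p}$ is central in $B/E$, which gives $[B,N]\subseteq E$.
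\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Lemma~\ref{lem:cone}, $G_\Gamma$ does not depend on $\Gamma$. Since $H_1(\pi)=H_1(\Sigma)/\AJ(N)$, the image of $G_\Gamma$ in $B/N$ is the kernel of the map onto $H_1(\pi)$. The kernel of $G_\Gamma\to B/N$ is the central subgroup
\[
C=(K\cap N)/[B,N]=\ker\big(N/[B,N]\to H_1(\Sigma)\big).
\]
The abelian group $N/[B,N]$ is generated by the elements $l_p^{d_p}$, which map to $d_p[p]$. Here $[p]$ is the class of the circle around $p$. If $\MO$ is not closed, the classes $[p]$ with $d_p$ finite are linearly independent, so $C=1$. If $\MO$ is closed, the only relation between them is $\sum_p[p]=0$. Then $C$ is generated by
\begin{equation}\label{eq:z}
z=\prod_{p\in P}l_p^{\,\delta},\qquad\delta=\operatorname{lcm}\{d_p:p\in P\}.
\end{equation}

Write $F=\pi_1(\Sigma)$, a free group, and $\pi=F/R$. The natural surjection $\psi:B\to F\wr S_n$ sends $N$ onto $R^n$ and $[B,N]$ onto $[F\wr S_n,R^n]$. Multiplying coordinates gives an isomorphism
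\begin{equation}\label{eq:hopf}
R^n/[F\wr S_n,R^n]\cong R/[F,R].
\end{equation}
So there is a surjection $N/[B,N]\to R/[F,R]$, compatible with the maps to $H_1(\Sigma)$. It maps $C$ onto $(R\cap[F,F])/[F,R]$, which is $H_2(\pi)$ by Hopf's formula.

If $\MO$ is not closed, both groups are therefore trivial. If $\MO$ is closed, the infinite group $\pi$ acts properly on the Euclidean or hyperbolic plane with quotient $S$. Hence $H_2(\pi;\mathbb Q)\cong H_2(S;\mathbb Q)\cong\mathbb Q$. So the cyclic group $C$ has an infinite quotient, and $C\cong H_2(\pi)\cong\Z$.
\end{proof}

\section{Presentations of reflection groups}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Again let $\Gamma$ be any admissible spine, so that we also complete the proof of Theorem~\ref{thmC}.

The ordered configuration space is the complement in $\Sigma^n$ of the diagonals, which have codimension $2$. Their meridians are squares of half twists, and all half twists are conjugate in $B$. So $\ker\psi$ is the normal closure in $B$ of any one $\sigma_e^2$. As in Lemma~\ref{lem:cone}, the centraliser of $\sigma_e$ maps onto $H_1(\Sigma)$. Hence $\ker\psi$ is also the normal closure of $\sigma_e^2$ in $K$.

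Since $\psi(K)=W(F,n)$, Lemma~\ref{lem:cone} shows that adding the relations $s_e^2=1$ to $G_\Gamma$ gives
\[
W(F,n)/[F\wr S_n,R^n].
\]
This maps onto $W(\pi,n)$, with central kernel $(W(F,n)\cap R^n)/[F\wr S_n,R^n]$. By~\eqref{eq:hopf}, the kernel is $(R\cap[F,F])/[F,R]=H_2(\pi)$.
\end{proof}

Now let $S$ be a disk with $n$ boundary marked points and one interior point $p$, of infinite order. Let $T$ be a tagged triangulation. Then $D_T$ has a single cycle $a_1,\dots,a_r$, and $G_T=K$. Regard the $x_i$ as words in $x_0=s_{a_1}$ and $x_1=w_p$ by means of~\eqref{eq:x}.

\begin{theorem}\label{thm:ST}
Let $m\geq2$ and $q\geq1$. The group $B(mq,q,n)$ is obtained from $G_T$ by adjoining a generator $\lambda$ and the following relations:
\begin{enumerate}[label=(\alph*)]
\item $\Co(\lambda,s_f)$ for each edge $f$ not incident with $v_0$;
\item $\Co(\lambda,x_0\tr s_f)$ for each edge $f\neq a_1$ at $v_0$ that is not parallel to $a_1$;
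\item $\lambda\tr x_0=x_q$ and $\lambda\tr x_1=x_{q+1}$.
\end{enumerate}
Adding $\lambda^m=1$ and $s_f^2=1$ for all $f$ gives a presentation of $G(mq,q,n)$.
\end{theorem}
\begin{proof}
By~\cite[Prop.~3.8]{BMR98}, $B(mq,q,n)$ is the subgroup of the annular braid group on which the total winding number is divisible by $q$. This subgroup is $K\rtimes\langle\lambda\rangle$ with $\lambda=l_p^q$.

The arcs in (a) and (b) miss $\tau_p$. For (b), note that $\tau_p$ leaves $v_0$ immediately anticlockwise from $a_1$, so $x_0$ pulls $f$ away from $\tau_p$. Thus (a) and (b) hold, and (c) holds by the definition of the $x_i$. There is an edge parallel to $a_1$ only if $r=2$, and its generator is then $x_1$. So the elements conjugated in (a)--(c) generate $K$, and we have a presentation of the semidirect product.

By the proof of Theorem~\ref{thmB}, the relations $s_f^2=1$ give the subgroup of $\Z\wr S_n$ with coordinate sum divisible by $q$. There the normal closure of $\lambda^m$ is $(mq\Z)^n$, and the quotient is $G(mq,q,n)$.
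\end{proof}

\begin{remark}\label{rem:small}
Four of the marked surfaces allowed in~\cite{FST08} have $n\leq2$. For the square, the once-punctured digon and the annulus with two marked points, the conclusions of Theorems~\ref{thmA} and~\ref{thmB} are known. The groups $G_T$ are $\Z$, the dihedral Artin group with parameter $d_p$ (free if $d_p=\infty$), and the free group of rank $2$; see~\cite{FM24,FM26,QZ20}.

For the once-punctured torus with $d_p\geq2$, both conclusions fail, whatever relations are used. Here $\pi=\langle x,y\mid[x,y]^{d_p}\rangle$, with no relation if $d_p=\infty$. The three half twists map to $t$, $(x,x^{-1})t$ and $(y,y^{-1})t$ in $\pi\wr S_2$, where $t$ is the transposition. The group they generate meets $\pi^2$ in the subgroup generated by $(x,x^{-1})$ and $(y,y^{-1})$. This is the graph of the automorphism of $\pi$ that inverts $x$ and $y$. It does not contain the element $([x,y],1)$ of $W(\pi,2)$. So the three half twists do not generate $\ker\AJ$.
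\end{remark}

\end{document}
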